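\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\I}{\sqrt{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Torelli theorem up to isogeny]{Torelli Theorem up to Isogeny for Generalized Fermat Curves}
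\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generalized Fermat curve whose exponent has a prime factor $\ell\geq 11$ is determined by the isogeny class of its Jacobian, equipped with the action of the deck group. The number of branch points is arbitrary and no configuration of branch points is excluded. This solves, unconditionally and explicitly, an unlikely intersection problem for pairs of curves with isogenous Jacobians. We also show that the Galois representation of the curve over an $\ell$-adic field already determines it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Torelli theorem recovers a complex curve from its polarized Jacobian. It becomes false if the Jacobian is only given up to isogeny, that is, if we only know the rational Hodge structure on the first cohomology. What survives is a statement about very general curves. More precisely, Bardelli-Pirola \cite{BP} proved that the Jacobian of a very general curve of genus at least four is not isogenous to any other Jacobian, and this was extended to subvarieties of the moduli space in \cite{MNP, NP}. For cyclic covers of the line, Zarhin \cite{Za} proved non-isogeny theorems under hypotheses on the Galois groups of the branch loci.

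To obtain a statement about all curves, Sutherland-Voloch \cite{SV} proposed to use the Jacobian of a homology cover as well. They worked over finite fields, where Booher-Voloch \cite{BV} recovered a line with four points removed from the $L$-functions of an abelian cover whose degree grows with the field. In characteristic zero, Booher-Howe-Sutherland-Voloch \cite{BHSV} found two distinct curves of genus two which are not separated by their mod $2$ homology covers. Assuming the Zilber-Pink conjecture \cite{Pi}, they showed that their one-parameter family contains only finitely many such pairs; see also \cite{Vo}. This leads to the following question in characteristic zero. Can a single homology cover, of a level which does not depend on the curve, separate \emph{all} curves of a given type? The pairs which are not separated are unlikely intersections with Hecke correspondences. The Zilber-Pink conjecture restricts such pairs, but it is open in general, and it does not say that there are none.

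In this paper we answer the question for curves of genus zero with marked points, keeping track of the deck group. The mod $n$ homology cover of a line with $r$ marked points is called a generalized Fermat curve \cite{GHL}. We show that if $n$ has a prime factor $\ell\geq 11$, then two such curves with equivariantly isogenous Jacobians are isomorphic (Theorem \ref{thm:main}). The bound on $\ell$ does not depend on $r$, and there is no hypothesis on the branch points, on their field of definition, or on their reduction. We do not treat base curves of positive genus, or isogenies which ignore the deck group.

The proof is $\ell$-adic and uses a fixed finite set of cyclic quotients $y^\ell=f(x)$ with four branch points. The Jacobian of such a curve is known to be an isogeny factor of the generalized Fermat Jacobian \cite{CHQ}. In suitable regions of the moduli space its cohomology is concentrated at the two critical points of $f$. This description of the stable reduction goes back to Coleman-McCallum \cite{CM} for Fermat quotients; see \cite{Ma} for general cyclic covers, and \cite{Co} for the corresponding computation in de Rham cohomology of Fermat curves. We find that the position of the Hodge filtration in the $a$-th eigenspace is essentially a geometric progression in the \emph{integer} $a$. The matrix of an isogeny, on the other hand, depends on $a$ through Galois conjugation, hence through the \emph{Teichm\"uller representative} of $a$. The two kinds of dependence differ by Fermat quotients, and we show that this forces the isogeny to be the obvious one. Each cyclic quotient has some residue discs where the method does not apply, and we choose the quotients so that these never cause a gap.

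Porowski \cite{Po} recently constructed families of curves, over a finite \'etale cover of any hyperbolic curve, whose fibres over a prescribed finite set have pairwise non-isogenous Jacobians. Yamaguchi \cite{Ya} recovered hyperbolic curves of genus zero over finitely generated fields from their geometrically metabelian fundamental groups. Theorem \ref{thm:local} is a statement of the same kind which uses only the rational cohomology of covers of degree $\ell$, over a local field.

\subsection*{Outline}
In Section \ref{sec:Fermat} we recall generalized Fermat curves, state the results, and reduce them to the case of four branch points. Section \ref{sec:periods} defines $\ell$-adic periods of cyclic covers and translates an isogeny into a bilinear relation between periods. In Section \ref{sec:families} we compute the periods of two families, and in Section \ref{sec:rigidity} we solve the bilinear relation for each of them. Section \ref{sec:proof} completes the proof.

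\section{Generalized Fermat curves}\label{sec:Fermat}

\subsection{Homology covers}
Let $p=(p_1,\ldots,p_r)$ be distinct points of $\bP^1(\bC)$, where $r\geq 4$. Small loops around these points give an identification
$$
H_1(\bP^1\setminus\{p_1,\ldots,p_r\};\bZ/n)=G_n:=(\bZ/n)^r/\langle(1,\ldots,1)\rangle .
$$
The generalized Fermat curve $X_n(p)$ is the corresponding smooth projective $G_n$-cover of $\bP^1$. If $p_r=\infty$, its function field is generated by the $n$-th roots of $x-p_1,\ldots,x-p_{r-1}$. Up to isomorphism the curve depends only on the unordered set of branch points. Let $\zeta_6^{\pm1}$ be the roots of $x^2-x+1$.

\begin{theorem}[Torelli theorem up to isogeny]\label{thm:main}
Suppose that $n$ has a prime factor $\ell\geq 11$. If there is a $G_n$-equivariant isogeny between the Jacobians of $X_n(p)$ and $X_n(p')$, then $X_n(p)\cong X_n(p')$.

More precisely, some M\"obius transformation sends $p_i$ to $p_i'$ for all $i$, unless $r=4$ and the two cross-ratios are $\zeta_6$ and $\zeta_6^{-1}$. In that case the unordered sets of branch points are equivalent.
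\end{theorem}

Some condition on $n$ is necessary. For $n=2$ and $r=4$ the curve is an arbitrary elliptic curve, and $G_2$ acts on its Jacobian by signs.

\subsection{Cyclic quotients}
From now on we fix a prime $\ell\geq 11$ and an isomorphism $\bC\cong\Qb$. Let $m=(m_1,m_2,m_3,m_4)$ be integers prime to $\ell$ with sum zero. For $\lambda\neq 0,1$, let $C_m(\lambda)$ be the smooth projective curve
$$
y^\ell=f(x),\qquad f(x)=x^{m_1}(x-1)^{m_2}(x-\lambda)^{m_3}.
$$
It has genus $\ell-1$, and $\mu_\ell$ acts on it by rescaling $y$.

\begin{definition}
For two such curves we write $C\approx C'$ if there is a $\mu_\ell$-equivariant isomorphism $H^1_\et(C,\bQ_\ell)\cong H^1_\et(C',\bQ_\ell)$ which commutes with $\Gal(\Qb/K)$, for some finite extension $K$ of $\bQ_\ell$ over which both curves are defined.
\end{definition}

An equivariant isogeny of Jacobians over $\Qb$ is defined over a finite extension of $\bQ_\ell$, so it implies $C\approx C'$. Let $\cS$ be the set of all permutations of
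$$
(1,-1,1,-1)\quad\text{and}\quad(2,-1,1,-2).
$$

\begin{theorem}[local Torelli theorem for four points]\label{thm:local}
If $C_m(\lambda)\approx C_m(\lambda')$ for all $m\in\cS$, then $\lambda'=\lambda$ or $\{\lambda,\lambda'\}=\{\zeta_6,\zeta_6^{-1}\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:local}]
Choose four of the indices, and let $\lambda,\lambda'$ be the corresponding cross-ratios of $p$ and $p'$. Each $m\in\cS$ defines a homomorphism $G_n\to\bZ/\ell$ which kills the loops around the remaining points. The quotients of $X_n(p)$ and $X_n(p')$ by its kernel are $C_m(\lambda)$ and $C_m(\lambda')$. Taking invariants in cohomology gives $C_m(\lambda)\approx C_m(\lambda')$, so Theorem \ref{thm:local} applies to every four indices. This settles $r=4$, since $x\mapsto 1-x$ preserves $\{0,1,\infty\}$ and exchanges $\zeta_6^{\pm1}$.

Let $r\geq 5$, and suppose that some cross-ratios differ. We may assume that four of the points are $(0,1,\zeta_6,\infty)$ in $p$ and $(0,1,\zeta_6^{-1},\infty)$ in $p'$. Let $u$ and $u'$ be corresponding fifth points. Then either $u'=u$ or $(u,u')=(\zeta_6^{-1},\zeta_6)$. In both cases the cross-ratios $u/\zeta_6$ and $u'\zeta_6$ are different, so they must be $\zeta_6^{\pm1}$, and their sum is $1$. In the first case this gives $u=1$. In the second case their sum is $-1$. Both are absurd, so all cross-ratios agree.
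\end{proof}

\begin{corollary}
Let $F$ be a number field containing $\mu_\ell$, and let $\lambda,\lambda'\in F\setminus\{0,1\}$. For a prime $\mathfrak p\nmid\ell$ of $F$, let $\chi_{\mathfrak p}$ be the $\ell$-th power residue symbol. Suppose that for all $m\in\cS$ and almost all $\mathfrak p$ the sum
$$
\sum_{x\in \cO_F/\mathfrak p,\ x\neq 0,1,\lambda}\chi_{\mathfrak p}\big(x^{m_1}(x-1)^{m_2}(x-\lambda)^{m_3}\big)
$$
equals the corresponding sum for $\lambda'$. Then $\lambda'=\lambda$ or $\{\lambda,\lambda'\}=\{\zeta_6,\zeta_6^{-1}\}$.
\end{corollary}

\begin{proof}
Up to sign and complex conjugation, the sum is the trace of Frobenius on $H^1_\et(C_m(\lambda),\bQ_\ell)$, viewed as a plane over $\bQ_\ell(\mu_\ell)$. This representation is semisimple \cite{Fa}, so by the Chebotarev theorem it is determined by its traces. Now restrict to a decomposition group at $\ell$.
\end{proof}

\section{$\ell$-adic periods}\label{sec:periods}

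\subsection{Notation}
Let $\cO$ be the valuation ring of $\Qb$ and let $k=\overline{\bF}_\ell$ be its residue field. We denote reduction by a bar and equality of reductions by $\equiv$. We write $u\sim u'$ if $u/u'\equiv 1$. The letter $K$ denotes a finite extension of $\bQ_\ell$ which we enlarge when necessary, and $K_0$ is its maximal unramified subfield.

Fix a primitive $\ell$-th root of unity $\zeta$ and let $L=\bQ_\ell(\zeta)$. Then $L=\bQ_\ell(\pi)$, where $\pi^{\ell-1}=-\ell$ and $\pi\sim\zeta-1$. For an integer $a$ prime to $\ell$, let $[a]\in\bZ_\ell$ be its Teichm\"uller representative, and let $c\mapsto c^{(a)}$ be the automorphism of $L$ which sends $\zeta$ to $\zeta^a$. We have $\pi^{(a)}=[a]\pi$. Hence
\begin{equation}\label{eq:conj}
c^{(a)}\sim a^jc\qquad\text{if } c\in L\text{ and } |c|=|\pi|^j .
\end{equation}
For $1\leq a\leq \ell-1$ we put $s=a/\ell$. Note that $|2s+j|=|\ell|^{-1}$ for every integer $j$. Finally, $(u)_j=u(u+1)\cdots(u+j-1)$.

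\subsection{The local model}
Let $D$ be the hyperelliptic curve $Y^\ell=1+v^2$, of genus $(\ell-1)/2$. The substitution $Y=1+\pi Z$, $v=\pi^{\ell/2}V$ shows that it has good reduction
$$
\overline D:\quad V^2=Z^\ell-Z .
$$
Let $N=H^1_\cris(\overline D)[1/\ell]$, a vector space over $K_0$. Then $N\otimes_{K_0}K$ is both $H^1_\dR(D)$ and the Monsky-Washnitzer cohomology of the affine curve $\overline D\setminus\{\infty\}$. The region
$$
\cU=\{|v|<1\}\subset D
$$
is a strict neighbourhood of the affinoid $\{|Z|\leq1\}$. So every analytic $1$-form on $\cU$ has a class in $N\otimes_{K_0} K$, and exact forms have class zero. The classes $e_a$ of the forms
$$
Y^a\frac{dv}{1+v^2}=\frac{\ell}{2}\,\frac{Y^{a-1}dY}{v},\qquad 1\leq a\leq\ell-1,
$$
are the standard basis of $H^1_\dR(D)$, and $\zeta\in\mu_\ell$ acts on $e_a$ by $\zeta^a$.

\begin{lemma}\label{lem:Gauss}
Let $h=\sum_j h_jv^j\in\cO_K[\![v]\!]$. The class of $Y^ah\,dv/(1+v^2)$ is $I_a(h)e_a$, where
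$$
I_a(h)=\sum_{j\geq0}(-1)^j\frac{(1/2)_j}{(s+1/2)_j}\,h_{2j}\in h_0+\ell\cO_K .
$$
\end{lemma}

\begin{proof}
For $j\geq 1$ we have
$$
d(Y^av^{j-1})=Y^a\big((2s+j-1)v^j+(j-1)v^{j-2}\big)\frac{dv}{1+v^2}.
$$
By induction, $Y^a(v^j-I_a(v^j))\,dv/(1+v^2)=d(Y^ag_j)$, where $g_j$ is a polynomial whose terms lie in $\ell^{i+1}\bZ_\ell\,v^{j-1-2i}$ for $i\geq0$. Therefore $\sum_j h_jg_j$ converges coefficientwise to an element of $\cO_K[\![v]\!]$, which is analytic on $\cU$.
\end{proof}

\subsection{Good discs and periods}
Let $C$ be a curve $y^\ell=f(x)$ as in Section \ref{sec:Fermat}, in any coordinate $x$ on $\bP^1$.

\begin{definition}
A \emph{good disc} is an open disc $B=\{|x-x_0|<\rho\}$, containing no zero or pole of $f$, such that $f'(x_0)=0$ and $|f''(x_0)/f(x_0)|=\rho^{-2}$.
\end{definition}

Let $B$ be a good disc and let $X=(x-x_0)/\gamma$, where $|\gamma|=\rho$. Then $f/f(x_0)-1$ is $X^2$ times a unit of $\cO_K[\![X]\!]$. So there is a coordinate $v$ which identifies $B$ with the open unit disc and satisfies
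$$
f=f(x_0)(1+v^2).
$$
After a choice of $f(x_0)^{1/\ell}$, the formula $Y=y/f(x_0)^{1/\ell}$ identifies the preimage of $B$ in $C$ with $\cU$, compatibly with $\mu_\ell$.

Suppose that $f$ has two disjoint good discs $B_\pm$, with centres $x_\pm$ and radii $\rho_\pm$. Then $C$ contains two disjoint affinoids with reduction $\overline D\setminus\{\infty\}$, and their genera add up to the genus of $C$. Hence the stable reduction of $C$ consists of two copies of $\overline D$ meeting at one point.

We use the following case of the comparison theorem of Coleman-Iovita \cite[Chapter I, \S1 and \S4, and Chapter II]{CI}. If a curve over $K$ has stable reduction of compact type, then its $H^1_\et$ is crystalline, and $D_\cris(H^1_\et)$ is the direct sum of the crystalline cohomologies of the components, as a Frobenius module. The isomorphism $H^1_\dR\cong D_\cris(H^1_\et)\otimes_{K_0}K$ respects the filtrations, and it is given by restricting de Rham classes to strict neighbourhoods of the affinoids lying over the components. In our case
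\begin{equation}\label{eq:comparison}
D_\cris\big(H^1_\et(C,\bQ_\ell)\big)=N\oplus N ,
\end{equation}
and the two projections are the restrictions to the preimages of $B_+$ and $B_-$.

In our examples there will be, for every $1\leq a\leq\ell-1$, a holomorphic form
$$
\omega_a=y^a\psi_a(x)\,dx ,
$$
where the rational function $\psi_a$ has no zero or pole in $B_\pm$. Since $C$ has genus $\ell-1$, the form $\omega_a$ spans the Hodge filtration in the $a$-th eigenspace. Let $(A_a^+e_a,A_a^-e_a)$ be its class in \eqref{eq:comparison}. By Lemma \ref{lem:Gauss},
\begin{equation}\label{eq:leading}
A_a^\pm\sim f(x_\pm)^{a/\ell}\,\psi_a(x_\pm)\,\frac{dx}{dv}(x_\pm),\qquad
\Big|\frac{dx}{dv}(x_\pm)\Big|=\rho_\pm .
\end{equation}
We call $\tau_a:=A_a^+/A_a^-$ the \emph{periods} of $C$.

\begin{proposition}\label{prop:relation}
Let $C$ and $C'$ be as above, with periods $\tau_a$ and $\tau'_a$. If $C\approx C'$, there are $c_1,\ldots,c_4\in L$, not all zero, such that
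\begin{equation}\label{eq:relation}
c_1^{(a)}\tau_a\tau'_a+c_2^{(a)}\tau_a+c_3^{(a)}\tau'_a+c_4^{(a)}=0,\qquad 1\leq a\leq \ell-1 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:comparison} we obtain an automorphism $M$ of $N\oplus N$ which commutes with Frobenius and $\mu_\ell$, and which matches the Hodge filtrations after tensoring with $K$. The action of $\mu_\ell$ makes $N$ a one-dimensional vector space over the field $K_0(\zeta)$. Frobenius is semilinear for the automorphism of this field which fixes $\zeta$ and is the Frobenius on $K_0$. The fixed field of that automorphism is $L$, so $M\in\mathrm{GL}_2(L)$. An element $c\in L$ acts on $e_a$ by $c^{(a)}$. Thus $M^{(a)}$ maps the vector $(\tau_a,1)$ to a multiple of $(\tau'_a,1)$, which is \eqref{eq:relation}.
\end{proof}

\section{Periods of two hypergeometric families}\label{sec:families}

\subsection{The Legendre family}\label{sec:Legendre}
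For $t\neq\pm1$ let $C_t$ be the curve
$$
y^\ell=f(x),\qquad f(x)=\frac{x^2-1}{2(x-t)} .
$$
For the three vectors $m$ in the following table, an affine change of $x$ and a rescaling of $y$ identify $C_m(\lambda)$ with $C_t$. The third column gives the parameter which corresponds to $-t$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$m$ & $t$ & $\iota_m(\lambda)$ & $t=0$ at \\ \hline
$(1,1,-1,-1)$ & $2\lambda-1$ & $1-\lambda$ & $\lambda=1/2$\\ \hline
$(1,-1,1,-1)$ & $2/\lambda-1$ & $\lambda/(\lambda-1)$ & $\lambda=2$\\ \hline
$(-1,1,1,-1)$ & $(1+\lambda)/(1-\lambda)$ & $1/\lambda$ & $\lambda=-1$
\end{tabular}
\end{center}

Assume that $|t^2-1|\geq1$. Write
$$
t=\tfrac12(\xi+\xi^{-1}),\qquad |\xi|\leq1,\qquad \xi=\eta^\ell,\qquad z=\frac{\xi^2}{\xi^2-1}.
$$
Our assumption means that $\eta^2\not\equiv1$, so $z\in\cO$. Moreover $|t|>1$ if and only if $|\eta|<1$, and $|t|<1$ if and only if $\eta^2\equiv-1$.

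The critical points of $f$ are $x_\pm=\xi^{\pm1}$, and
$$
f(x_\pm)=\xi^{\pm1},\qquad \frac{f''}{f}(x_\pm)=\frac{2}{\xi^{\pm2}-1}.
$$
The discs around $x_+$ and $x_-$ of radii $1$ and $|\xi|^{-1}$ are disjoint and contain none of $1,-1,t$. So they are good. We choose $f(x_\pm)^{1/\ell}=\eta^{\pm1}$.

Put $w=x-f$, so that $w^2=(f-\xi)(f-\xi^{-1})$. The holomorphic forms are
$$
\omega_a=y^a\frac{2\,dx}{x^2-1}=y^a\frac{df}{fw}.
$$
On $B_+$ we have $f=\xi(1+v^2)$ and $w^2=(\xi^2-1)v^2(1+zv^2)$. Hence
$$
\omega_a=\frac{2\eta^a}{\sqrt{\xi^2-1}}\;Y^a(1+zv^2)^{-1/2}\frac{dv}{1+v^2}.
$$
Lemma \ref{lem:Gauss} gives $A_a^+=2\eta^aF_a(z)/\sqrt{\xi^2-1}$, where
$$
F_a(z)=\sum_{j\geq0}\frac{(1/2)_j^2}{j!\,(s+1/2)_j}z^j={}_2F_1\big(\tfrac12,\tfrac12;s+\tfrac12;z\big).
$$
The coefficient of $z^j$ lies in $\ell^j\bZ_\ell$. The formula for $A_a^-$ is obtained by replacing $\eta,\xi,z$ with $\eta^{-1},\xi^{-1},1-z$.

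It is convenient to index the periods by $b=2a-\ell$, which runs through
$$
\cB=\{b\in\bZ: b\text{ odd},\ |b|\leq\ell-2\}.
$$
This is a set of representatives of $\bF_\ell^\times$. Let $\cB'\subset\cB$ be obtained by removing the two endpoints $\pm(\ell-2)$. Fix $\I\in\Qb$. For a suitable sign of $v$ on $B_-$ we get
\begin{equation}\label{eq:Legendre}
\tau_b=\I\,\eta^b\,\Theta_b(z),\qquad \Theta_b(z)=\frac{F_a(z)}{F_a(1-z)},
\end{equation}
and for $z,z'\in\cO$,
\begin{equation}\label{eq:Theta}
|\Theta_b(z)-1|\leq|\ell|,\qquad |\Theta_b(z')-\Theta_b(z)|\leq|\ell|\,|z'-z| .
\end{equation}
Since $b\equiv2a \pmod \ell$, relation \eqref{eq:relation} keeps its form with $b$ in place of $a$, after all the $c_i$ are conjugated by one automorphism of $L$.

\subsection{The auxiliary family}\label{sec:aux}
Let $m=(2,-1,1,-2)$, so that
$$
f=\frac{x^2(x-\lambda)}{x-1},\qquad \frac{f'}{f}=\frac{2x^2-(\lambda+3)x+2\lambda}{x(x-1)(x-\lambda)} .
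$$
Put $\kappa=1$ if $s<1/2$ and $\kappa=2$ if $s>1/2$. The holomorphic forms are
$$
\omega_a=y^a\frac{dx}{x^\kappa(x-\lambda)} .
$$
Assume that $|\lambda|\neq1$. The leading terms of the critical points and critical values are listed below.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
 & $x_+\sim$ & $x_-\sim$ & $f(x_+)\sim$ & $f(x_-)\sim$ \\ \hline
$|\lambda|<1$ & $2\lambda/3$ & $3/2$ & $4\lambda^3/27$ & $27/4$\\ \hline
$|\lambda|>1$ & $2$ & $\lambda/2$ & $-4\lambda$ & $-\lambda^2/4$
\end{tabular}
\end{center}
In each case the distance from $x_\pm$ to $\{0,1,\lambda\}$ is $|x_\pm|$, and
$$
\Big|\frac{f''}{f}(x_\pm)\Big|=\Big|\frac{2(x_\pm-x_\mp)}{x_\pm(x_\pm-1)(x_\pm-\lambda)}\Big|=|x_\pm|^{-2}.
$$
So the discs of radii $\rho_\pm=|x_\pm|$ are good, and they are disjoint. By \eqref{eq:leading},
\begin{equation}\label{eq:size}
|\tau_a|=\begin{cases}|\lambda|^{3s-\kappa},&|\lambda|<1,\\ |\lambda|^{\kappa-1-s},&|\lambda|>1.\end{cases}
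\end{equation}
Moreover, if $|\lambda|<1$ there are $\gamma$ and $\theta$ independent of $a$ such that
\begin{equation}\label{eq:progression}
\tau_a\sim\gamma\,\theta^a\quad\text{for }1\leq a<\ell/2,\qquad \theta^\ell\sim 16\lambda^3/729 .
\end{equation}

\section{Rigidity of the periods}\label{sec:rigidity}

\subsection{Dominant terms}

\begin{lemma}\label{lem:dominant}
Suppose that \eqref{eq:relation} holds. Let $I$ be a set of at least five consecutive indices on which $|\tau_a|$ and $|\tau'_a|$ are strictly decreasing geometric progressions. Then the two progressions have the same ratio, and for $a\in I$,
$$
\max\big(|c_1\tau_a\tau'_a|,|c_4|\big)\leq|c_2\tau_a|=|c_3\tau'_a|\neq0 .
$$
If $a$ is not an endpoint of $I$, the inequality is strict, so that $c_2^{(a)}\tau_a\sim-c_3^{(a)}\tau'_a$.
\end{lemma}

\begin{proof}
The logarithms of the absolute values of the nonzero terms in \eqref{eq:relation} are affine functions of $a\in I$. The slopes of the two middle terms lie strictly between those of the two outer terms. At each $a\in I$ the maximum is attained at least twice. The upper envelope of at most four distinct affine functions has at most three corners, so two of the functions coincide, and these must be the middle ones.

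If an outer term exceeded the middle ones at some $a$, then the two outer terms would have the same size there. At any other point of $I$ one of them would be the unique largest term, which is impossible. This proves the inequality. Strictness follows because the slopes are different.
\end{proof}

\subsection{The auxiliary family}

\begin{proposition}\label{prop:aux}
Let $m=(2,-1,1,-2)$. If $C_m(\lambda)\approx C_m(\lambda')$ with $|\lambda|<1$ and $|\lambda'|\neq1$, then $\lambda'^3\sim\lambda^3$.
\end{proposition}

\begin{proof}
Suppose that $|\lambda'|>1$. By \eqref{eq:size} the periods have the following sizes.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
$s$ & $(0,\frac13)$ & $(\frac13,\frac12)$ & $(\frac12,\frac23)$ & $(\frac23,1)$\\ \hline
$|\tau_a|$ & $>1$ & $<1$ & $>1$ & $<1$\\ \hline
$|\tau'_a|$ & $<1$ & $<1$ & $>1$ & $>1$
\end{tabular}
\end{center}
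Each interval contains some $a/\ell$. So each of the monomials $\tau_a\tau'_a,\tau_a,\tau'_a,1$ is strictly the largest for some $a$. Taking a monomial whose coefficient $c_i$ has maximal absolute value, we contradict \eqref{eq:relation}.

Thus $|\lambda'|<1$. We apply Lemma \ref{lem:dominant} to \eqref{eq:progression} with $I=\{1,\ldots,5\}$. It gives $|\lambda'|=|\lambda|$. Hence $|\tau'_a|=|\tau_a|$ by \eqref{eq:size}, and $c_2/c_3$ is a unit. By \eqref{eq:conj} we have $\tau'_a/\tau_a\equiv-c_2/c_3$ for $a=2,3$. Therefore $\theta'\sim\theta$.
\end{proof}

\subsection{Fermat quotients}
Define $\phi:\cB\to\bF_\ell$ by
$$
\phi(b)=\frac{b-[b]}{\ell}\bmod\ell=\frac{b-b^\ell}{\ell}\bmod\ell .
$$
So $-\phi(b)/b$ is the Fermat quotient of $b$. Let $S$ be the shift operator $Sg(b)=g(b+2)$. For $q\in k\setminus\{0,\pm1\}$ put
$$
R_q(S)=(S-1)(S-q)(S-q^{-1}),
$$
and let $V_q$ be the space of functions $\cB\to k$ which satisfy the recurrence $R_q(S)g=0$. It has the basis $1,q^{b/2},q^{-b/2}$.

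The proof of the next lemma counts zeros of a finite logarithm with multiplicities. It is a simple case of Stepanov's method, which Heath-Brown \cite{HB} applied to the same function.

\begin{lemma}\label{lem:Fermat}
\begin{enumerate}
\item The function $\phi(b)/b$ is not constant on $\cB'$.
\item The function $\phi(b)/b$ does not lie in $V_q$.
\item If $j\not\equiv0\pmod{\ell-1}$, then the function $b^j$ does not lie in $V_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(S-1)\phi(b)=\Psi(b)$, where
$$
\Psi(X)=\frac{X^\ell+2-(X+2)^\ell}{\ell}\in\bZ[X]
$$
has degree $\ell-1$ and leading coefficient $-2$. Its derivative $X^{\ell-1}-(X+2)^{\ell-1}$ vanishes modulo $\ell$ at $b$ whenever $b,b+2\in\cB$.

Suppose that on $n_1$ consecutive elements of $\cB$ the function $\phi$ satisfies a recurrence $(S-1)^2T(S)\phi=0$ of order $n_2$, where $T\in k[S]$ and $T(1)\neq0$. Then the polynomial $(S-1)T(S)\Psi\in k[X]$ has degree exactly $\ell-2$. It vanishes together with its derivative at $n_1-n_2$ distinct points. Hence
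\begin{equation}\label{eq:count}
2(n_1-n_2)\leq\ell-2 .
\end{equation}

If (1) fails, we may take $T=1$, $n_1=\ell-3$ and $n_2=2$. Then \eqref{eq:count} gives $\ell\leq8$.

If (2) fails, then $R_q(S)^2\phi=0$, so we may take $n_1=\ell-1$ and $n_2=6$. Then \eqref{eq:count} gives $\ell=11$. Since $3^5\equiv1\pmod{121}$, the function $\phi(b)/b$ vanishes at $b=-1,1,3$. As it lies in $V_q$ it vanishes identically, contrary to (1).

Suppose that (3) fails, with $1\leq j\leq\ell-2$. The polynomial $R_q(S)X^j$ has degree exactly $j-1$ and has $\ell-4$ zeros. So $j\geq\ell-3$, and $b^j=b^{-e}$ with $e\in\{1,2\}$. The rational function $R_q(S)X^{-e}$ is nonzero, since it has a pole at $0$. Its numerator has degree at most $3e\leq6$, but it has $\ell-4\geq7$ zeros. This is a contradiction.
\end{proof}

\subsection{Diagonal matrices}
Let $\tau_b$ and $\tau'_b$ be given by \eqref{eq:Legendre}, with parameters $\eta,\xi,z$ and $\eta',\xi',z'$. We first describe how closely $\tau'_b/\tau_b$ can be approximated by the conjugates of an element of $L$.

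\begin{lemma}\label{lem:diagonal}
Suppose that $\eta'\sim\eta$. Let $\alpha\in L$ with $\alpha\equiv1$, and put
$$
u_b=\frac{\tau'_b}{\alpha^{(b)}\tau_b},\qquad \delta=\max_{b\in\cB}|u_b-1| .
$$
If $\delta=0$ then $\xi'=\xi$. If $\delta>0$, choose $d\in\Qb$ with $|d|=\delta$, and let $g(b)\in k$ be the reduction of $(u_b-1)/d$. Then there are $\gamma_1,\gamma_2\in k$ and $j\in\bZ$ such that one of the following holds.
\begin{enumerate}
\item[(A)] $g(b)=\gamma_1b+\gamma_2b^j$. If $\gamma_2\neq0$, then $\delta=|\pi|^j$ and $j\not\equiv1\pmod{\ell-1}$.
\item[(B)] $g(b)=\gamma_1b+\gamma_2\phi(b)$, with $\gamma_2\neq0$, $\delta=|\pi|^j$ and $j\equiv1\pmod{\ell-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $\eta'$ and $\alpha$ by the same power of $\zeta$ changes neither $u_b$ nor $\xi'$. Since the residue field of $L$ is $\bF_\ell$, we may therefore assume that $|\alpha-1|\leq|\pi|^2$. Let $\varepsilon=\eta'/\eta-1$. Then
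$$
u_b=(1+\varepsilon)^b\cdot\frac{\Theta_b(z')}{\Theta_b(z)}\cdot\frac1{\alpha^{(b)}} .
$$
If $|\varepsilon|\geq|\pi|$, then $u_b-1\sim b\varepsilon$ by \eqref{eq:Theta}, and (A) holds with $\gamma_2=0$.

Suppose that $|\varepsilon|<|\pi|$. Then all three factors lie in the disc $|u-1|<|\pi|$. On this disc the logarithm is an isometry, and $\log u\sim u-1$ for $u\neq1$. Put
$$
\nu=\log(1+\varepsilon),\qquad \log\alpha=\sum_{i=0}^{\ell-2}\beta_i\pi^i,\quad\beta_i\in\bQ_\ell .
$$
We have $|z'-z|\leq|\xi'/\xi-1|=|\ell\nu|$. By \eqref{eq:Theta}, the logarithm of the middle factor has absolute value at most $|\ell^2\nu|$. Therefore
\begin{equation}\label{eq:log}
\log u_b=\ell\nu\,\frac{b-[b]}{\ell}+(\nu-\beta_1\pi)[b]-\sum_{i\neq1}\beta_i\pi^i[b]^i+O(\ell^2\nu).
\end{equation}
Let $\delta_1$ be the largest absolute value of the coefficients $\ell\nu$, $\nu-\beta_1\pi$, and $\beta_i\pi^i$ for $i\neq1$. If $\delta_1=0$ then $\delta=0$, and $\nu=0$, so $\xi'=\xi$. Assume that $\delta_1>0$. The error term in \eqref{eq:log} is then smaller than $\delta_1$. The valuations of the nonzero $\beta_i\pi^i$ are distinct modulo the valuation of $\ell$.

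If $|\ell\nu|<\delta_1$, at most one $i\neq1$ contributes to the leading term of \eqref{eq:log}, which therefore has the form (A). If $|\ell\nu|=\delta_1$, then $|\nu-\beta_1\pi|<|\nu|$. So $\delta_1=|\ell\beta_1\pi|$, no $i\neq1$ contributes, and the leading term has the form (B). In both cases the leading term is a nonzero function on $\cB$; in case (B) this follows from Lemma \ref{lem:Fermat}(1). Hence $\delta=\delta_1$.
\end{proof}

\subsection{The Legendre family}

\begin{proposition}\label{prop:Legendre}
Suppose that $|t^2-1|\geq1$, $|t'^2-1|\geq1$ and $C_t\approx C_{t'}$.
\begin{enumerate}
\item We have $|t|>1$ if and only if $|t'|>1$.
\item If $|t|\geq1$, then $t'=\pm t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Scale \eqref{eq:relation} so that $\max_i|c_i|=1$. Then $c_i^{(b)}\equiv c_i$ for all $i$ and $b$.

Suppose that (1) fails, say $|\eta|=1$ and $|\eta'|<1$. Reducing \eqref{eq:relation} for $b>0$ gives $\bar c_2\bar\tau_b+\bar c_4=0$. Since $\bar\tau_3/\bar\tau_1=\bar\eta^2\neq1$, we get $\bar c_2=\bar c_4=0$. Dividing by $\tau'_b$ and taking $b<0$ gives $\bar c_1=\bar c_3=0$ in the same way. This is a contradiction.

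To prove (2) we may change $\eta'$ in two ways. Replacing $\eta'$ by $-\eta'$ replaces $\tau'_b$ by $-\tau'_b$ and $t'$ by $-t'$. If $|\eta'|=1$, replacing $\eta'$ by $1/\eta'$ replaces $\tau'_b$ by $-1/\tau'_b$ and fixes $t'$. Both changes preserve the form of \eqref{eq:relation}.

In each of the two cases below we first arrange that
\begin{equation}\label{eq:normal}
\eta'\sim\eta,\qquad c_2c_3\neq 0,\qquad \alpha:=-c_2/c_3\equiv1 .
\end{equation}
Put $P=c_4/c_2$ and $Q=c_1/c_3$. In the notation of Lemma \ref{lem:diagonal}, relation \eqref{eq:relation} then reads
\begin{equation}\label{eq:offdiagonal}
(u_b-1)\big(1+Q^{(b)}\tau_b\big)=P^{(b)}\tau_b^{-1}-Q^{(b)}\tau_b .
\end{equation}
It suffices to show that $P=Q=0$, because then $\delta=0$ and $\xi'=\xi$.

\medskip\noindent\emph{Case 1: $|t|=1$.}
Here $\eta$ and $\eta'$ are units. Put $q=\bar\eta^2$ and $q'=\bar\eta'^2$, so that $q\neq\pm1$ and $q'\neq1$. The reduction of \eqref{eq:relation} is a nontrivial linear relation among four geometric progressions of length $\ell-1$, with ratios $qq',q,q',1$. Two of these ratios must coincide, which forces $q'=q^{\pm1}$. So we may assume that $\eta'\equiv\eta$. As $q^2,q,1$ are distinct, we find
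$$
\bar c_1=\bar c_4=\bar c_2+\bar c_3=0 .
$$
This proves \eqref{eq:normal} and shows that $|P|,|Q|<1$.

Suppose that $\max(|P|,|Q|)=|\pi|^j\neq0$. By \eqref{eq:conj} and \eqref{eq:offdiagonal}, the reduction of $(u_b-1)/\pi^j$ is $b^jg_0(b)$, where $g_0$ is a nontrivial linear combination of $\bar\eta^b$ and $\bar\eta^{-b}$. Thus $g_0$ is a nonconstant element of $V_q$. In particular $\delta=|\pi|^j$, and $g(b)=b^jg_0(b)$ for $d=\pi^j$.

In case (A) of Lemma \ref{lem:diagonal} we get $g_0(b)-\gamma_2=\gamma_1b^{1-j}$. The left side is a nonconstant element of $V_q$, contrary to Lemma \ref{lem:Fermat}(3). In case (B) we get $g_0(b)-\gamma_1=\gamma_2\phi(b)/b$, contrary to Lemma \ref{lem:Fermat}(2). Hence $P=Q=0$.

\medskip\noindent\emph{Case 2: $|t|>1$.}
Here $|\eta|,|\eta'|<1$, and Lemma \ref{lem:dominant} applies to the whole range of indices. It shows that $|\eta'|=|\eta|$, that $c_2/c_3$ is a unit, and that $(\eta'/\eta)^b\equiv-c_2/c_3$ for $b=\pm1$. After changing the sign of $\eta'$ if necessary, we obtain \eqref{eq:normal}. The lemma also gives
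$$
\delta_0:=\max_{b\in\cB}\ \max\big(|P\tau_b^{-1}|,|Q\tau_b|\big)\leq1 .
$$

Suppose that $\delta_0>0$. If $P\neq0$ then $|P\tau_b^{-1}|$ is strictly increasing in $b$, and if $Q\neq0$ then $|Q\tau_b|$ is strictly decreasing. So both are smaller than $\delta_0$ on $\cB'$, and at some endpoint of $\cB$ exactly one of them equals $\delta_0$. By \eqref{eq:offdiagonal} we have $|u_b-1|<\delta_0$ on $\cB'$, and $|u_b-1|\geq\delta_0$ at that endpoint. Hence $g$ is a nonzero function which vanishes on $\cB'$.

A nonzero function of type (A) has at most $(\ell-1)/2$ zeros, while $\cB'$ has $\ell-3$ elements. A function of type (B) cannot vanish on $\cB'$, by Lemma \ref{lem:Fermat}(1). Hence $P=Q=0$.
\end{proof}

\section{Proof of the local Torelli theorem}\label{sec:proof}

We now prove Theorem \ref{thm:local}. A simultaneous relabelling of the four branch points preserves $\cS$, and so it preserves both the hypothesis and the conclusion. Relabellings permute the residue discs of $0$, $1$ and $\infty$ in the $\lambda$-line in all possible ways.

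\subsection{Distinct branch points modulo $\ell$}
Suppose that neither $\lambda$ nor $\lambda'$ reduces to $0$, $1$ or $\infty$. For each of the three vectors $m$ in the table of Section \ref{sec:Legendre} we have $|t^2-1|=|t'^2-1|=1$. The points $1/2$, $2$, $-1$ are distinct modulo $\ell$, so $|t|=1$ for at least two of these vectors. By Proposition \ref{prop:Legendre}(2), for each of those two we have $\lambda'=\lambda$ or $\lambda'=\iota_m(\lambda)$.

If $\lambda'\neq\lambda$, then two of the numbers
$$
1-\lambda,\qquad \frac{\lambda}{\lambda-1},\qquad \frac1\lambda
$$
are equal to $\lambda'$. The equality of any two of them means that $\lambda^2-\lambda+1=0$. Hence $\{\lambda,\lambda'\}=\{\zeta_6,\zeta_6^{-1}\}$.

\subsection{Colliding branch points modulo $\ell$}
In the remaining case we may assume that $|\lambda|<1$, after relabelling and exchanging $\lambda$ with $\lambda'$ if necessary. We use $m=(1,-1,1,-1)$, for which
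$$
t=\frac2\lambda-1,\qquad t^2-1=\frac{4(1-\lambda)}{\lambda^2},\qquad |t|>1 .
$$

If $|\lambda'|=|\lambda'-1|=1$, then $|t'^2-1|=1$ and $|t'|\leq1$. This contradicts Proposition \ref{prop:Legendre}(1). So $\lambda'$ reduces to $0$, $1$ or $\infty$. Exchanging the labels of $1$ and $\infty$ preserves the condition $|\lambda|<1$, so we may assume that $|\lambda'|\neq1$. Proposition \ref{prop:aux} then gives $\lambda'^3\sim\lambda^3$.

In particular $|\lambda'|<1$, and Proposition \ref{prop:Legendre}(2) applies. It gives $\lambda'=\lambda$ or $\lambda'=\lambda/(\lambda-1)$. In the second case $\lambda'^3\sim-\lambda^3$, which is impossible. Therefore $\lambda'=\lambda$. This proves Theorem \ref{thm:local}, and with it Theorem \ref{thm:main}. \qed

\end{document}
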